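\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bW}{{\bf W}}
\newcommand{\SH}{{\bf SH}}
\newcommand{\Hilb}{\mathit{Hilb}}
\newcommand{\Quot}{\mathit{Quot}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Nonreduced planes and vacuum modules of $W$-algebras:\\ a short proof}
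\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chuang, Creutzig, Diaconescu and Soibelman showed that Hecke transformations
turn the localized equivariant homology of the Hilbert scheme of the plane
$x_3^r=0$ in $\IA^3$ into the vacuum module of $W_\kappa(\mathfrak{gl}_r)$. A
short proof of this theorem is given. A function invariant under the
Calabi-Yau torus moves to infinity every fixed cycle of the Quot scheme which
does not lie on the Hilbert scheme. The action is then obtained by a support
argument, and the module is identified by counting dimensions. No matrix
element of a Hecke transformation is computed.
\end{abstract}

\tableofcontents

\section{Introduction}

As predicted in \cite{AGT} and proven by Schiffmann and Vasserot \cite{SV} and
by Maulik and Okounkov \cite{MO}, the localized equivariant homology of the
moduli spaces $\CA(r,n)$ of rank $r$ framed sheaves on the projective plane is
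a Verma module for the $W$-algebra of $\mathfrak{gl}_r$. Its highest weight is
generic. Chuang, Creutzig, Diaconescu and Soibelman \cite{CCDS} found a
geometric model for the vacuum module, in which framed sheaves are replaced by
subschemes of a nonreduced divisor in a threefold. The purpose of this paper
is to give a simpler proof of their two main theorems. As in \cite{CCDS}, the
starting point is the work \cite{SV} on generic equivariant parameters. No
result of \cite{CCDS} is used.

Fix $r\geq 1$ and denote by $\Hilb(r,n)$ the Hilbert scheme of ideals of
colength $n$ in
\[
\CO=\IC[x_1,x_2,x_3]/(x_3^r).
\]
The torus $\bT=(\IC^\times)^3$ acts by rescaling the coordinates, and the
Calabi-Yau subtorus $\bT_0\subset\bT$ is cut out by $t_1t_2t_3=1$. Write
$K_0=\IC(x,y)$ for the fraction field of $H^*(B\bT_0)$, and
$H^{\bT_0}(-)_{K_0}$ for equivariant Borel-Moore homology tensored with $K_0$.
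Set
\[
\bV=\bigoplus_{n\geq 0}H^{\bT_0}(\Hilb(r,n))_{K_0},\qquad
\bL=\bigoplus_{n\geq 0}H^{\bT_0}(\CA(r,n))_{K_0}.
\]
An equivariant closed embedding $f:\Hilb(r,n)\to\CA(r,n)$, recalled in Section
\ref{adhm}, induces a map $f_*:\bV\to\bL$.

\subsection{The degenerate DAHA action}

Let $p_1,p_2$ be the projections of the Hecke correspondence $\CA(r,n,n+1)$ to
$\CA(r,n)$ and $\CA(r,n+1)$, and let $\tau$ be its tautological line bundle.
Let ${\mathcal V}$ be the tautological rank $n$ bundle on $\CA(r,n)$. For
$l\geq 0$ consider the following operators on $\bL$:
\be\label{eq:hecke}
\begin{gathered}
h_l^+(\alpha)=p_{2*}\big(c_1(\tau)^l\cdot p_1^*\alpha\big),\qquad
h_l^-(\alpha)=p_{1*}\big(c_1(\tau)^l\cdot p_2^*\alpha\big),\\
h_l^0(\alpha)=l!\,{\rm ch}_l({\mathcal V})\cdot\alpha .
\end{gathered}
\ee
Here $p_{1*}$ is defined by localization. Let $\SH^{(r)}_{K_0}$ be the
Calabi-Yau specialization of the degenerate DAHA of \cite{SV}, defined in
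Section \ref{daha}. The first result is \cite[Thm. 1.1]{CCDS}, with the
generators $D_{0,l}$ indexed as in \cite{SV} and \cite[Section 6.3]{CCDS}.

\begin{theo}\label{thmA}
The map $f_*$ is injective and its image is preserved by the operators
\eqref{eq:hecke}. There is a unique algebra homomorphism
$\rho_0:\SH^{(r)}_{K_0}\to\End_{K_0}(\bV)$ such that, for all $l\geq 0$,
\be\label{eq:assign}
D_{1,l}\mapsto x^{1-l}y\,h_l^+,\qquad
D_{0,l+1}\mapsto x^{-l}h_l^0,\qquad
D_{-1,l}\mapsto(-1)^{r-1}x^{-l}h_l^- .
\ee
\end{theo}

\subsection{The $W$-algebra action}

Let $\kappa=-y/x$. The Miura transform realizes
$\bW=W_\kappa(\mathfrak{gl}_r)$ as a vertex subalgebra of the Fock space
$\pi_0$ of $r$ free bosons over $K_0$. The vacuum module is $\bW$ itself, that
is, the submodule of $\pi_0$ generated by the Fock vacuum. Let $\CU_0$ be the
image in $\End(\pi_0)$ of the current algebra of $\bW$. An admissible
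$\CU_0$-module will mean a graded $\bW$-module, with degrees bounded below, on
which the current algebra acts through $\CU_0$. The vacuum module is an
example.

The free field representation of \cite{SV} specializes to a homomorphism
$\Theta_0:\SH^{(r)}_{K_0}\to\End(\pi_0)$. The second result is
\cite[Thm. 1.2]{CCDS}, together with the existence and uniqueness of the
action to which it refers.

\begin{theo}\label{thmB}
The image of $\Theta_0$ lies in $\CU_0$. The space $\bV$ has exactly one
admissible $\CU_0$-action whose pull-back by $\Theta_0$ is $\rho_0$. With this
action, $\bV$ is isomorphic to the vacuum module of
$W_\kappa(\mathfrak{gl}_r)$.
\end{theo}

Both theorems are deduced from one diagram of graded vector spaces,
\be\label{eq:chain}
\bV\ \twoheadrightarrow\ \bC\ \supseteq\ \bN\ \twoheadrightarrow\ \bW .
\ee
Here $\bC\subset\bL$ is the space of classes supported on the Quot scheme of
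the trivial rank $r$ bundle on $\IA^2$. It is a submodule because Hecke
modifications never leave the Quot scheme. The main geometric step,
Proposition \ref{image}, shows that $f_*\bV=\bC$. The submodule $\bN$ is
generated by the class of the point $\CA(r,0)$. It maps onto $\bW$ because
$\bW$ is irreducible with the same highest weight. The two ends of
\eqref{eq:chain} have the same character by MacMahon's formula, so all four
spaces are isomorphic.

\subsection{Further remarks and related work}

The argument of \cite{CCDS} computes tangent weights on $\CA(r,n)$ and on the
correspondence, truncates the Hecke operators to nested partitions, and checks
that the quadratic and cubic relations survive the truncation. It then
specializes, step by step, the proof of the equivalence between admissible
modules over the degenerate DAHA and over the $W$-algebra given in \cite{SV}.
None of these steps is needed here, and neither are framed Higgs sheaves. In
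particular the full equivalence of categories is neither used nor reproved.
The uniqueness in Theorem \ref{thmB} ensures that the action obtained is the
one defined in \cite{CCDS}.

Several ingredients come from earlier work. The embedding $f$ is that of
\cite{CCDS}, and the function $\phi$ used below is the framing term of their
potential. Potentials of this kind are studied through critical cohomology in
\cite{BR,VV}; see also \cite{COZZ}. The idea that compact fixed cycles should
produce the irreducible module goes back to Nakajima's work on standard
modules \cite{Nak}, and is discussed for affine Laumon spaces in \cite{BMRT}.
Lemma \ref{fixed} is a variant of a result of Behrend and Fantechi \cite{BF}
on the Hilbert scheme of $\IA^3$.

On the algebraic side, modules with bases of plane partitions and their
relation to $W$-algebras appear in \cite{FJMM,BFM,Pro}. Formulas of the type
\eqref{eq:DW} are found in \cite{SV} for $r\leq 2$, and in \cite{Pro}. The two
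properties of $\bW$ in Lemma \ref{structure} are known (see \cite{Lin,Ara}),
and short proofs are included.

\section{Hilbert schemes and ADHM data}\label{adhm}

This section places the Hilbert scheme inside $\CA(r,n)$ and relates it to the
critical points of a function. Standard facts on $\CA(r,n)$ can be found in
\cite[Section 3]{NY}.

Let $V=\IC^n$. ADHM data are linear maps $B_1,B_2:V\to V$, $I:\IC^r\to V$ and
$J:V\to\IC^r$ such that
\[
\mu:=[B_1,B_2]+IJ=0.
\]
They are stable if the image of $I$ generates $V$ under $B_1,B_2$. The
quotient of the scheme of stable data by the free action of $GL(V)$ is the
smooth variety $\CA(r,n)$. The components of $I,J$ in the standard basis
${\bf e}_1,\ldots,{\bf e}_r$ are denoted by $I_a,J_a$.

Identify $\CO$ with $\IC[x_1,x_2]\otimes\IC^r$ by $x_3^{a-1}={\bf e}_a$.
Multiplication by $x_3$ becomes the matrix $A$ given by
$A{\bf e}_a={\bf e}_{a+1}$, where ${\bf e}_{r+1}=0$. Stable data with $J=0$
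amount to a surjection of $\IC[x_1,x_2]$-modules $\CO\to V$. Hence the closed
locus $J=0$ is the Quot scheme $\Quot(r,n)$ of $\IC[x_1,x_2]$-submodules
$E\subset\CO$ of colength $n$. The ideals are singled out by the closed
condition $x_3E\subset E$. The embedding $f$ is the composition
\[
\Hilb(r,n)\subset\Quot(r,n)\subset\CA(r,n).
\]
Define a regular function on $\CA(r,n)$, vanishing on $\Quot(r,n)$, by
\[
\phi=\Tr(IAJ)=\sum_{a=1}^{r-1}J_aI_{a+1}.
\]

\begin{lemm}\label{critical}
A critical point of $\phi$ which lies in $\Quot(r,n)$ lies in $\Hilb(r,n)$.
\end{lemm}

{\it Proof}. At a representative of the point, $d\phi$ vanishes on the kernel
of $d\mu$. Hence $d\phi=\Tr(B_3\,d\mu)$ for some $B_3\in\End(V)$. Since $J=0$,
this reads
\[
\Tr(IA\,\delta J)=
\Tr\big(B_3([\delta B_1,B_2]+[B_1,\delta B_2]+I\,\delta J)\big)
\]
for all $\delta B_1,\delta B_2,\delta J$. Therefore $B_3$ commutes with
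$B_1,B_2$, and $B_3I=IA$. The surjection $\CO\to V$ thus intertwines $x_3$
with $B_3$, so its kernel is an ideal.

\hfill $\Box$

\section{Torus actions and fixed loci}

The aim of this section is to show that the Hilbert scheme and the Quot scheme
support the same classes in $\bL$.

The torus $\bT_{r+2}$ with coordinates $t_1,t_2$ and
$u={\rm diag}(u_1,\ldots,u_r)$ acts on $\CA(r,n)$ by
\[
(B_1,B_2,I,J)\mapsto(t_1B_1,\ t_2B_2,\ Iu^{-1},\ t_1t_2\,uJ).
\]
Embed $\bT$ in $\bT_{r+2}$ by $u_a=t_3^{1-a}$. The resulting action on
$\Quot(r,n)$ is induced by rescaling $x_1,x_2,x_3$, so $f$ is equivariant.
Moreover,
\be\label{eq:weight}
\phi(t\cdot p)=t_1t_2t_3\,\phi(p),\qquad t\in\bT .
\ee
Let
\[
Y=\CA(r,n)^{\bT_0},\qquad Z=\Quot(r,n)^{\bT_0}.
\]
Then $Y$ is smooth. A $\bT_0$-fixed quotient of $\CO$ is supported at the
origin, so $Z$ is closed in a Grassmannian of quotients of
$\CO/(x_1,x_2)^n\CO$. In particular $Z$ is projective.

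\begin{lemm}\label{fixed}
The points of $\Hilb(r,n)^{\bT_0}$ are the monomial ideals, and each of them
is an isolated point of $Z$.
\end{lemm}

{\it Proof}. Let $E$ be a monomial ideal. The Zariski tangent space of $Z$ at
$E$ is ${\rm Hom}_{\IC[x_1,x_2]}(E,\CO/E)^{\bT_0}$. Suppose it is nonzero, and
let $\psi$ be a $\bT$-eigenvector in it. For some $k\in\IZ$, the map $\psi$
sends each monomial $m\in E$ to a multiple of $m'=m(x_1x_2x_3)^k$, and to zero
if $m'$ has a negative exponent. If $k\geq 0$ then $m'\in E$ for all $m$,
forcing $\psi=0$. Hence $k<0$.

Only finitely many monomials $m\in E$ have $\psi(m)\neq 0$. Among those of
least degree in $x_2$, choose one of greatest degree in $x_1$. Then
$x_1\psi(m)=\psi(x_1m)=0$, which means that $x_1m'\in E$. Since $E$ is an
ideal, it contains
\[
m/x_2=(x_1m')\,(x_1x_2)^{-k-1}x_3^{-k}.
\]
Now $x_2\psi(m/x_2)=\psi(m)\neq 0$, contrary to the choice of $m$. So the
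tangent space is zero and $E$ is isolated in $Z$.

Each connected component of $\Hilb(r,n)^{\bT_0}$ is projective and preserved
by $\bT$. By Borel's theorem it contains a $\bT$-fixed point, that is, a
monomial ideal. Hence it consists of that point alone.

\hfill $\Box$

Monomial ideals of $\CO$ correspond to plane partitions with at most $r$
layers. The localization theorem and MacMahon's formula
\cite[Section 7.20]{Sta} therefore give
\be\label{eq:charV}
\sum_{n\geq 0}q^n\dim\bV_n=\prod_{l\geq 1}(1-q^l)^{-\min(l,r)} .
\ee
Let $\bC\subset\bL$ be the image of
$\bigoplus_nH^{\bT_0}(\Quot(r,n))_{K_0}$.

\begin{prop}\label{image}
One has $f_*\bV=\bC$.
\end{prop}

{\it Proof}. By Lemma \ref{fixed}, $Z$ is the disjoint union of
$\Hilb(r,n)^{\bT_0}$ and a compact subvariety $Z'$. The localization theorem
identifies the push-forward from $\Quot(r,n)$ to $\CA(r,n)$ with the map
$H^{BM}_*(Z)\otimes K_0\to H^{BM}_*(Y)\otimes K_0$. It is thus enough to show
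that $H^{BM}_*(Z')\to H^{BM}_*(Y)$ is zero.

By \eqref{eq:weight}, $\phi$ is $\bT_0$-invariant. At a point of $Y$ its
differential therefore vanishes on all nontrivial weight spaces of the tangent
space, so a critical point of $\phi|_Y$ is a critical point of $\phi$. Let
$g={\rm Re}\,\phi|_Y$. Then $g=0$ on $Z'$, and Lemma \ref{critical} shows that
$dg\neq 0$ at every point of $Z'$.

Choose a Riemannian metric on $Y$, and multiply the gradient of $g$ by a
smooth, nonnegative, compactly supported function which is positive on $Z'$.
Let $\Phi_s$ be the flow of this vector field. As $Z'$ is compact, there is
$\delta>0$ such that $g\circ\Phi_1\geq\delta$ on $Z'$. Using the action of
$\bT$ on $Y$, define
\[
F:Z'\times[0,\infty)\to Y,\qquad
F(z,s)=\begin{cases}\Phi_s(z), & s\leq 1,\\
(1,1,s)\cdot\Phi_1(z), & s\geq 1.\end{cases}
\]
Equation \eqref{eq:weight} gives $g(F(z,s))\geq\delta s$ for $s\geq 1$, so the
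continuous map $F$ is proper. Hence the inclusion $Z'\subset Y$ factors, by
proper maps, through $Z'\times[0,\infty)$. The Borel-Moore homology of this
space is zero, because that of $[0,\infty)$ is.

\hfill $\Box$

\section{Hecke transformations and the degenerate DAHA}\label{daha}

This section lists the results of \cite{SV} which will be used, and
specializes them by base change. They are numbered as in the references to
\cite{SV} made in \cite{CCDS}.

\subsection{Generic parameters}

Let $x,y,e_a$ be the first Chern classes of the characters
$t_1^{-1},t_2^{-1},u_a^{-1}$ of $\bT_{r+2}$, and set
\[
K=\IC(x,y,e_1,\ldots,e_r),\qquad \xi=1-\kappa,\qquad \epsilon_a=e_a/x .
\]
The Fock space is the polynomial ring
$\pi_0=K_0[\partial^kb_a\,|\,1\leq a\leq r,\ k\geq 0]$, in which
$\partial^kb_a$ has weight $k+1$. It carries Heisenberg operators $b_a[l]$,
$l\in\IZ$, with
\[
\big[b_a[l],b_c[m]\big]=\kappa^{-1}l\,\delta_{a,c}\,\delta_{l+m,0}.
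\]
For $l\geq 1$ the operator $b_a[-l]$ is multiplication by
$\partial^{l-1}b_a/(l-1)!$, and $b_a[l]$ annihilates the vacuum $1$. The zero
modes $b_a[0]$ vanish.

\begin{itemize}
\item[$(SV.1)$] \cite[Props. 1.34, 1.36]{SV}. The degenerate DAHA
$\SH^{\bf c}$ is a $\IZ$-graded algebra over
$\IC(\kappa)[{\bf c}_0,{\bf c}_1,\ldots]$, with generators $D_{1,l}$,
$D_{0,l+1}$, $D_{-1,l}$, $l\geq 0$, of degrees $1,0,-1$. It is spanned by the
monomials in which these three types of generators occur in this order from
left to right. It is also generated by $D_{1,0}$, $D_{-1,0}$, $D_{0,2}$ alone.

\item[$(SV.2)$] \cite[Thm. 3.2]{SV}. The $\bT_{r+2}$-equivariant versions of
\eqref{eq:hecke} and \eqref{eq:assign} define a representation of
$\SH^{\bf c}$ on $\bigoplus_nH^{\bT_{r+2}}(\CA(r,n))_K$, with
${\bf c}_l=\sum_a\epsilon_a^l$.

\item[$(SV.3)$] \cite[Thm. 7.9, Section 8.5, Props. 8.15, 8.16, Lemma
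8.34]{SV}. The tensor product of $r$ rank one representations is a graded
representation of $\SH^{\bf c}$ on $\pi_0\otimes_{K_0}K$, called the free
field representation, again with ${\bf c}_l=\sum_a\epsilon_a^l$. All
$D_{0,l+1}$ annihilate $1$. For each $l\neq 0$ an element
$D_{l,0}\in\SH^{\bf c}$ acts as a nonzero $K_0$-multiple of $\sum_ab_a[-l]$,
and $D_{0,2}$ acts as
\be\label{eq:D02}
\begin{aligned}
&\frac{\kappa^2}{2}\sum_a\sum_{k,l\geq 1}
\big(b_a[-k-l]\,b_a[k]\,b_a[l]+b_a[-k]\,b_a[-l]\,b_a[k+l]\big)\\
&+\kappa\sum_a\sum_{l\geq 1}\Big(\frac{\xi(l-1)}{2}-\epsilon_a\Big)
b_a[-l]\,b_a[l]
+\kappa\xi\sum_{a<c}\sum_{l\geq 1}l\,b_c[-l]\,b_a[l].
\end{aligned}
\ee
\end{itemize}
The first two terms of \eqref{eq:D02} are the rank one operators, and the last
is the cross term of the coproduct.

\subsection{Calabi-Yau specialization}

Let $R=K_0[e_1,\ldots,e_r]\subset K$. Restriction to $\bT_0$ is the
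homomorphism
\[
R\to K_0,\qquad e_a\mapsto(a-1)(x+y),\quad\mbox{that is,}\quad
\epsilon_a\mapsto(a-1)\xi .
\]
The algebra $\SH^{(r)}_{K_0}$ is the base change of $\SH^{\bf c}$ to $K_0$
which sends ${\bf c}_l$ to the corresponding value of $\sum_a\epsilon_a^l$. If
an $R$-submodule $M$ of either of the above representations is preserved by a
set of generators of $\SH^{\bf c}$, then $M\otimes_RK_0$ is an
$\SH^{(r)}_{K_0}$-module. By $(SV.1)$ and $(SV.3)$ this applies to
$\pi_0\otimes_{K_0}R$, and the result is the representation $\Theta_0$ on
$\pi_0$. The same principle yields:

\begin{prop}\label{action}
Formulas \eqref{eq:assign} define an action of $\SH^{(r)}_{K_0}$ on $\bL$, and
$\bC$ is a submodule.
\end{prop}

{\it Proof}. The correspondence $\CA(r,n,n+1)$ is smooth and $p_2$ is proper
\cite[Prop. 3.1]{SV}. Let $\sigma:\CA(r,n,n+1)\to\IA^2$ record the point where
the sheaf is modified. The map $(p_1,\sigma)$ is proper, being the
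projectivization of the universal sheaf on $\CA(r,n)\times\IA^2$. If $i$ is
the inclusion of $\CA(r,n)\times\{0\}$ in this product, then for both
$\bT_{r+2}$ and $\bT_0$ the localized push-forward is
\be\label{eq:push}
p_{1*}=(xy)^{-1}\,i^*\circ(p_1,\sigma)_* .
\ee
Thus the operators \eqref{eq:hecke} are defined as soon as $xy$ is inverted,
and they commute with restriction from $\bT_{r+2}$ to $\bT_0$.

The variety $\CA(r,n)$ has no odd cohomology \cite[Section 3]{NY}. Hence
$H^{\bT_{r+2}}(\CA(r,n))$ is free over $\IC[x,y,e_1,\ldots,e_r]$, and
$H^{\bT_0}(\CA(r,n))$ is obtained from it by base change. It follows that
$M=\bigoplus_nH^{\bT_{r+2}}(\CA(r,n))\otimes R$ is an invariant $R$-submodule
of the representation $(SV.2)$, with $M\otimes_RK_0=\bL$. This proves the
first claim.

In ADHM terms, a point of the correspondence is a surjection $\eta:V'\to V$
with $\eta B_j'=B_j\eta$, $\eta I'=I$ and $J'=J\eta$. In particular $J'=0$ if
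and only if $J=0$. The open sets $U_n=\CA(r,n)\setminus\Quot(r,n)$ therefore
satisfy $p_1^{-1}(U_n)=p_2^{-1}(U_{n+1})$. In view of \eqref{eq:push}, the
operators \eqref{eq:hecke} are also defined on
$\bigoplus_nH^{\bT_0}(U_n)_{K_0}$ and commute with the restriction map from
$\bL$ to this space. The kernel of that map is $\bC$, by the long exact
sequence in Borel-Moore homology.

\hfill $\Box$

\section{$W$-module structure}

This section shows that the vacuum module is irreducible over
$\SH^{(r)}_{K_0}$, and then proves the two theorems.

\subsection{$W$-algebras}

The space $\pi_0$ is a vertex algebra, in which the field of a monomial is the
normally ordered product of the corresponding derivatives of
$b_a(z)=\sum_lb_a[l]z^{-l-1}$. Products of vectors will always be taken in the
polynomial ring $\pi_0$. The field of a vector $v$ of weight $d$ is written
$\sum_lv[l]z^{-l-d}$, so that $v[l]$ lowers weights by $l$. In any module one
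has $(\partial v)[l]=-(l+d)v[l]$ and
\be\label{eq:comm}
\big[v[l],v'[0]\big]=
\sum_{j\geq 0}\binom{l+d-1}{j}\big(v[j-d+1]\,v'\big)[l].
\ee

Let $Q=-\xi/\kappa$. Define vectors $W_d$ of weight $d$ by the Miura transform
\[
(Q\partial+b_1)\cdots(Q\partial+b_r)=\sum_{d=0}^rW_d\,(Q\partial)^{r-d},
\]
and put $W_d=0$ for $d>r$. Then $\bW\subset\pi_0$ is the vertex subalgebra
generated by $W_1,\ldots,W_r$. In \cite{SV,CCDS} one uses $W_1=\sum_ab_a$
together with the Miura transform of the $b_a-W_1/r$. The two transforms
differ by the substitution $Q\partial\mapsto Q\partial-W_1/r$, so the
subalgebra is the same.

Given vectors $v_1,\ldots,v_r$ of weights $1,\ldots,r$, a {\it PBW monomial}
in them is a product of modes $v_d[-l]$ with $l\geq d$, arranged in a fixed
order. Its value on $1$ is a {\it PBW vector}. It is a standard theorem that
the PBW vectors of $W_1,\ldots,W_r$ form a basis of $\bW$; see
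\cite[Chapter 15]{FBZ} and \cite{AM}. Writing $\bW_n$ for the subspace of
weight $n$, one therefore has
\be\label{eq:charW}
\sum_{n\geq 0}q^n\dim\bW_n=\prod_{l\geq 1}(1-q^l)^{-\min(l,r)} .
\ee

Expanding the Miura transform gives
\[
\begin{aligned}
W_2&=\sum_{a<c}b_ab_c+Q\sum_a(a-1)\partial b_a,\\
W_3&=\sum_{a<c<e}b_ab_cb_e
+Q\sum_{a<c}\big((a-1)b_c\,\partial b_a+(c-2)b_a\,\partial b_c\big)
+Q^2\sum_a\binom{a-1}{2}\partial^2b_a .
\end{aligned}
\]
Multiplication by $W_1$ is the mode $W_1[-1]$, so $\bW$ contains the vectors
\[
\omega=\frac{\kappa}{2}(W_1^2-2W_2),\qquad w=W_3-W_1W_2+\frac13W_1^3 .
\]
By Newton's identities,
\be\label{eq:omegaw}
\begin{aligned}
\omega&=\frac{\kappa}{2}\sum_ab_a^2+\xi\sum_a(a-1)\partial b_a,\\
w&=\frac13\sum_ab_a^3-Q\sum_{a<c}b_a\,\partial b_c
-Q\sum_a(a-1)b_a\,\partial b_a+Q^2\sum_a\binom{a-1}{2}\partial^2b_a .
\end{aligned}
\ee
Thus $\omega$ is one of the usual conformal vectors of $\pi_0$. Its modes
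satisfy the Virasoro relations, $\omega[-1]=\partial$, and
$\omega[0]=\kappa\sum_a\sum_{l\geq 1}b_a[-l]b_a[l]$ is the weight operator.

For $v$ of weight $d$, let $\bar v$ be its component of polynomial degree $d$.
This is a polynomial in the undifferentiated variables $b_1,\ldots,b_r$. For
example, $\overline{W}_d$ is the $d$-th elementary symmetric polynomial.

\begin{lemm}\label{pbw}
If $\bar v_1,\ldots,\bar v_r$ are algebraically independent, then the PBW
vectors of $v_1,\ldots,v_r$ are linearly independent. The same is true over
$\IQ$ with $\kappa=1$.
\end{lemm}

{\it Proof}. For $l\geq d$, the mode $v_d[-l]$ is multiplication by
$\partial^{l-d}\bar v_d/(l-d)!$, plus terms which raise the polynomial degree
by less than $d$. It therefore suffices to show that the polynomials
$\partial^k\bar v_d$ are algebraically independent. For any $m$, the Jacobian
matrix of $(\partial^k\bar v_d)_{k\leq m}$ with respect to
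$(\partial^kb_a)_{k\leq m}$ is block triangular. Each diagonal block is the
nonsingular matrix $(\partial\bar v_d/\partial b_a)$.

\hfill $\Box$

\begin{lemm}\label{structure}
$(i)$ The vertex algebra $\bW$ is generated by $W_1$ and $w$.

$(ii)$ The vacuum module has no nonzero proper graded $\bW$-submodule.
\end{lemm}

{\it Proof}. $(i)$ Put $v_1=W_1$ and $v_{d+1}=w[-1]v_d$. By \eqref{eq:omegaw},
no term of $w[-1]$ raises the polynomial degree by more than one. The only
terms which do raise it and act nontrivially on $K_0[b_1,\ldots,b_r]$ are
$b_a[-1]^2b_a[1]$. Hence
\[
\bar v_{d+1}=\kappa^{-1}\sum_ab_a^2\,\frac{\partial\bar v_d}{\partial b_a},
\qquad\mbox{so that}\qquad
\bar v_d=(d-1)!\,\kappa^{1-d}\sum_ab_a^d .
\]
By Lemma \ref{pbw} the PBW vectors of $v_1,\ldots,v_r$ are independent, and by
\eqref{eq:charW} they span $\bW$.

$(ii)$ Let $X_j$ be the PBW monomials in $W_1,\ldots,W_r$ which raise weights
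by $n$. Let $X_j^\dagger$ be obtained by reversing the factors and replacing
each $W_d[-l]$ by $W_d[l]$. Then $X_i^\dagger X_j1=G_{ij}1$ with
$G_{ij}\in\IQ[\kappa^{-1}]$, since $Q=1-\kappa^{-1}$.

At $\kappa=1$ one has $Q=0$ and $W_d=\overline{W}_d$. The Fock space over
$\IQ$ then has a positive definite form for which $b_a[l]$ is adjoint to
$b_a[-l]$, hence $W_d[l]$ is adjoint to $W_d[-l]$. So $G$ specializes to the
Gram matrix of the vectors $X_j1$, which are independent by Lemma \ref{pbw}.
It follows that $\det G\neq 0$ in $K_0$. Every nonzero vector of $\bW_n$ is
therefore sent to a nonzero multiple of $1$ by some $X_i^\dagger$.

\hfill $\Box$

\subsection{From the degenerate DAHA to $W$}

\begin{lemm}\label{formula}
On $\pi_0$ one has
\be\label{eq:DW}
\Theta_0(D_{0,2})=\frac{\kappa^2}{2}\,w[0]-\xi\,\omega[0]
+\frac{\kappa\xi}{2}\sum_{l\geq 1}(l+1)\,W_1[-l]\,W_1[l].
\ee
In particular the image of $\Theta_0$ lies in $\CU_0$.
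\end{lemm}

{\it Proof}. The cubic term of $w$ contributes the first line of
\eqref{eq:D02}, and its linear term contributes zero. For the quadratic terms,
use $-\kappa^2Q=\kappa\xi$ and
\[
(b_a\,\partial b_c)[0]=
\sum_{l\geq 1}\big((l-1)\,b_c[-l]\,b_a[l]-(l+1)\,b_a[-l]\,b_c[l]\big).
\]
In units of $\kappa\xi/2$, the coefficient of $b_c[-l]\,b_a[l]$ on the right
side of \eqref{eq:DW} is then
\[
\begin{array}{ll}
(l-1)+(l+1)=2l & \mbox{if } a<c,\\
-(l+1)+(l+1)=0 & \mbox{if } a>c,\\
-2(a-1)-2+(l+1)=(l-1)-2(a-1) & \mbox{if } a=c.
\end{array}
\]
These are the coefficients of \eqref{eq:D02} at $\epsilon_a=(a-1)\xi$. The
last claim follows from $(SV.1)$, since $\Theta_0(D_{\pm 1,0})$ is a multiple
of $W_1[\mp 1]$.

\hfill $\Box$

Every admissible $\CU_0$-module is now an $\SH^{(r)}_{K_0}$-module by
pull-back.

\begin{prop}\label{sub}
Any $\SH^{(r)}_{K_0}$-submodule $M'$ of an admissible $\CU_0$-module is a
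$\bW$-submodule.
\end{prop}

{\it Proof}. The vectors of $\bW$ all of whose modes preserve $M'$ form a
vertex subalgebra $\bW'$. It contains $W_1$, because $W_1[0]=0$ and the other
modes of $W_1$ are multiples of the $\Theta_0(D_{l,0})$. The sum in
\eqref{eq:DW} is finite on each vector, so $M'$ is also preserved by
\[
P=\frac{\kappa^2}{2}\,w[0]-\xi\,\omega[0].
\]

On $\pi_0$ one has $W_1[1]=\kappa^{-1}\sum_a\partial/\partial b_a$, and
\eqref{eq:omegaw} gives $W_1[1]w=2\kappa^{-2}\omega$. Hence, by
\eqref{eq:comm},
\[
\big[W_1[l],P\big]=l\,\omega[l]+
(\mbox{modes of vectors of $\bW$ of weight}\leq 1).
\]
The vectors of weight at most one are spanned by $1$ and $W_1$. So $M'$ is
preserved by $\omega[l]$ for $l\neq 0$, and also by
$2\omega[0]=[\omega[1],\omega[-1]]$. Thus $\bW'$ contains $W_1$ and $W_2$,
hence all vectors of $\bW$ of weight at most two, and $w[0]$ preserves $M'$.

Since $(\partial w)[l]+3(l+1)w[l]=2l\,w[l]$, a second use of \eqref{eq:comm}
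gives
\[
\big[\omega[l],w[0]\big]=2l\,w[l]+
(\mbox{modes of vectors of $\bW$ of weight}\leq 2).
\]
Therefore $w\in\bW'$, and $\bW'=\bW$ by Lemma \ref{structure}.$i$.

\hfill $\Box$

\subsection{Identification of the module}

{\it Proof of Theorems \ref{thmA} and \ref{thmB}}. Let $\alpha_\emptyset$ be
the class of the point $\CA(r,0)=\Quot(r,0)$, and let
$\bN=\SH^{(r)}_{K_0}\,\alpha_\emptyset$. Propositions \ref{image} and
\ref{action} show that $\bN\subseteq\bC=f_*\bV$. By Proposition \ref{sub} and
Lemma \ref{structure}.$ii$, the vacuum module $\bW$ has no nonzero proper
graded $\SH^{(r)}_{K_0}$-submodule.

The vectors $\alpha_\emptyset\in\bN$ and $1\in\bW$ are annihilated by all
$D_{-1,l}$ for degree reasons. They are also annihilated by all $D_{0,l+1}$,
the first because ${\mathcal V}=0$ on $\CA(r,0)$ and the second by $(SV.3)$.
Let $\Gamma\subset\bN\oplus\bW$ be the submodule generated by
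$(\alpha_\emptyset,1)$. By $(SV.1)$ its degree zero part is spanned by this
vector. The graded submodule $\Gamma\cap(0\oplus\bW)$ thus does not contain
$(0,1)$, so it is zero. Hence $\Gamma$ is the graph of a graded homomorphism
$\bN\to\bW$. This homomorphism sends $\alpha_\emptyset$ to $1$, so it is
surjective.

This establishes diagram \eqref{eq:chain}, and with it the inequalities
\[
\dim\bV_n\geq\dim\bC_n\geq\dim\bN_n\geq\dim\bW_n .
\]
The outer terms are equal by \eqref{eq:charV} and \eqref{eq:charW}. Therefore
$f_*$ is an isomorphism of $\bV$ onto $\bC$, and Proposition \ref{action}
provides $\rho_0$. It is unique because \eqref{eq:assign} prescribes it on
generators. This proves Theorem \ref{thmA}.

The same equalities show that $\bC=\bN$ and that the resulting map
$\iota:\bV\to\bW$ is an isomorphism of $\SH^{(r)}_{K_0}$-modules. Transport by
$\iota$ gives an admissible $\CU_0$-action on $\bV$ which pulls back to
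$\rho_0$ and is isomorphic to the vacuum module. Given any admissible action
on $\bV$ which pulls back to $\rho_0$, the graph of $\iota$ is an
$\SH^{(r)}_{K_0}$-submodule of the admissible module $\bV\oplus\bW$. By
Proposition \ref{sub} it is a $\bW$-submodule. So $\iota$ is $\bW$-linear, and
the given action is the transported one. Together with Lemma \ref{formula},
this proves Theorem \ref{thmB}.

\hfill $\Box$

\begin{rema}
It also follows that every monomial ideal is an isolated point of
$Y=\CA(r,n)^{\bT_0}$, which is the main fixed point result of
{\rm \cite{CCDS}}. Indeed, its class in $H_0^{BM}(Y)$ is nonzero because $f_*$
is injective, so its connected component is compact. For any word $m$, the
entries of $J\,m(B_1,B_2)\,I$ are then constant on the component, hence zero.
Stability gives $J=0$. The component is thus contained in $Z$, and Lemma
\ref{fixed} applies.
\end{rema}

\end{document}
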